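# Metric Entropy Is the Stability Condition for Bayesian Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Owhadi, Scovel and Sullivan asked whether Bayesian inference obeys a stability condition comparable to the CFL condition of numerical analysis. We identify such a condition and prove that no choice of prior avoids it. Call a prior stable on a model if the posterior accurately estimates the probability of any given observable event, whatever known measuring instrument produced the $n$ observations. For arbitrary models, stable priors exist if and only if the total variation metric entropy is $o(n)$ at every scale. The sample frequency, by contrast, always has error $O(n^{-1/2})$. On $K$ points the best prior has error of exact order $\min\{1,\sqrt{K/n}\}$. On $[0,1]^d$ at resolution $\delta$ the condition reads $n\delta^d\to\infty$. Under this condition one explicit prior withstands all small contaminations. When $n\delta^d\to0$, every prior is maximally brittle under an arbitrarily small perturbation that is correctly specified and independent of the data.

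## 1. Introduction

A prior describes the system under study, and a likelihood describes the device that measures it. Much of the appeal of Bayesian uncertainty quantification is that the two can be specified separately and then combined by a universal rule. It is therefore important to know when the combination can be trusted.

Owhadi, Scovel and Sullivan [19] proved that, once the data are resolved finely enough, arbitrarily small perturbations of a Bayesian model can move a posterior value across its whole range. They asked for a stability condition that would exclude this. Their perturbations are built from the observed data, which leaves open whether a well-chosen prior with a correct likelihood is safe. This paper

1. determines, for every model, whether some prior is reliable under all correctly specified measuring devices; and
2. obtains a condition of CFL type, linking sample size and resolution, below which every prior is brittle.

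The following problem shows what is at stake.

**Problem 1.** A sensor reports $n$ samples from an unknown distribution on $[0,1]$, to precision $\delta$. When the true value is $x$, the sensor fails with probability $\alpha x$, where $\alpha=10^{-9}$, and reports a draw from a known background distribution instead. Estimate the mean of the unknown distribution.

The average of the readings errs by at most $\alpha+\delta+O(n^{-1/2})$. Can a Bayesian who models the failures exactly be sure of doing about as well?

### 1.1 The General Question

Let $\mathcal X$ be a Polish space and $\mathcal M(\mathcal X)$ its set of Borel probability measures. A *model* is a non-empty set $\mathcal A\subseteq\mathcal M(\mathcal X)$. A *prior* is a probability measure $\pi$ on $\mathcal M(\mathcal X)$, not necessarily carried by $\mathcal A$. An *instrument* is a Markov kernel $W$ from $\mathcal X$ to a finite set $\mathcal Y$ of readings. A sample from $\nu$ produces a reading with law $\nu W(y)=\int W(y|x)\,\nu(dx)$.

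**Problem 2.** The instrument $W$ and an event $B\subseteq\mathcal Y$ are known, and $\mu\in\mathcal A$ is unknown. Estimate $\mu W(B)$ from independent readings $Y=(Y_1,\dots,Y_n)$ with law $\mu W$.

The sample frequency of $B$ has mean error at most $1/(2\sqrt n)$. The Bayesian answer is the posterior value

$$
\widehat\Phi=\int \nu W(B)\,\pi_W(d\nu\,|\,Y),\qquad \pi_W(d\nu\,|\,Y)\propto\prod_{i=1}^n\nu W(Y_i)\,\pi(d\nu).
$$

If the normalizing constant vanishes, we let $\widehat\Phi$ be the sample frequency. None of our lower bounds uses this convention.

**Definition 1.1.** The error of a prior and the error of the best prior are

$$
e_n(\pi,\mathcal A)=\sup_{\mu\in\mathcal A,\,W,\,B}\mathbb E\,\big|\widehat\Phi-\mu W(B)\big|,\qquad \mathcal E_n(\mathcal A)=\inf_\pi e_n(\pi,\mathcal A).
$$

The prior may thus depend on the model and on $n$, but not on the instrument or the event. The likelihood is always correct, and nothing is chosen after seeing the data.

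### 1.2 Example of Brittleness Under Every Prior

In Problem 1, let the precision $\delta_n\to0$ run through powers of $1/2$. The following is a consequence of Theorems 3.1 and 3.2.

**Proposition 1.2.** *Suppose $\liminf n\delta_n=0$. Then for every prior with full weak support there is a background such that, for a weakly dense set of true distributions, the posterior value of the mean almost surely has upper limit $1$.*

*Suppose instead $n\delta_n\to\infty$. Then one prior has asymptotic error at most $2\alpha+\sqrt{2\alpha}$, for all backgrounds and all true distributions.*

### 1.3 Example of the Cost of Learning a Single Number

**Proposition 1.3.** *If $\mathcal X$ has $K\ge2$ points, then, for an absolute constant $c>0$,*

$$
c\min\Big\{1,\sqrt{K/n}\Big\}\le\mathcal E_n\big(\mathcal M(\mathcal X)\big)\le\frac12\sqrt{\frac{K-1}{n+1}} .
$$

*The upper bound is achieved by the uniform prior on the simplex.*

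The order $\sqrt{K/n}$ is that of learning the entire distribution in total variation. A Bayesian pays this price for a single probability.

### 1.4 The Stability Condition

Let $H(\mathcal A,r)\in[0,\infty]$ be the supremum of $\log|\mathcal F|$ over finite sets $\mathcal F\subseteq\mathcal A$ whose points are more than $r$ apart in total variation. Theorems 4.1 and 4.4 give the following answer to the general question.

**Theorem 1.4 (Stability Condition).** *For any sequence of models $\mathcal A_n$, on arbitrary Polish spaces,*

$$
\mathcal E_n(\mathcal A_n)\to0\quad\Longleftrightarrow\quad \frac{H(\mathcal A_n,r)}{n}\to0\ \text{ for every }r>0 .
$$

*In particular, a fixed model admits a prior with $e_n(\pi,\mathcal A)\to0$ if and only if it is totally bounded in total variation.*

### 1.5 Structure of the Paper and Main Results

Section 2 introduces the instruments used in the lower bounds. Section 3 treats observations at finite resolution. Section 4 treats arbitrary models and contains the main result, Theorem 4.4, which is the necessity of the entropy condition. Section 5 relates these results to earlier work, and Section 6 states what remains open. Section 7 contains the proofs, and Section 8 lists the classical facts they use.

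## 2. General Set-Up

### 2.1 Notation and Conventions

We write $\nu(f)=\int f\,d\nu$, $|\nu|$ for total mass, and $d_{\rm TV}(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. The space $\mathcal M(\mathcal X)$ carries the weak topology. On a finite set, measures are identified with their mass functions, and products, quotients, minima and square roots are taken pointwise. The letters $c,C$ denote positive absolute constants.

### 2.2 Counting Instruments

Let $\mathcal X$ be finite. An *efficiency* $h:\mathcal X\to[0,1/4]$ and a *background* measure $b$ with $|b|\le1/4$ define a *counting instrument* $V$ with readings in $\mathcal X\cup\{\dagger\}$:

$$
V(y|x)=h(x)\mathbf 1_{y=x}+b(y)\quad(y\in\mathcal X),\qquad V(\dagger|x)=1-|b|-h(x).
$$

The reading $\dagger$ means that nothing was detected. Let $n_\dagger$ be the number of such readings. We only use true distributions $\mu$ for which $b>0$ wherever $h\mu>0$. The likelihood of $\nu$ is then positive and proportional to

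$$
q(\nu)^{n_\dagger}\prod_{i:\,Y_i\in\mathcal X}\Big(1+\frac{h\nu}{b}(Y_i)\Big),\qquad q(\nu)=1-|b|-\nu(h).\tag{2.1}
$$

Since $0<q\le1$, for $a\ge0$ we have

$$
\nu(h)\ge\tilde\nu(h)+a\quad\Longrightarrow\quad q(\nu)^{n_\dagger}\le e^{-an_\dagger}\,q(\tilde\nu)^{n_\dagger}.\tag{2.2}
$$

## 3. A CFL Condition for Observations at Finite Resolution

Let $\mathcal X=[0,1]^d$ and $\delta\in\{2^{-1},2^{-2},\dots\}$. Partition $\mathcal X$ into $K=\delta^{-d}$ dyadic cells, and let $\nu_\delta$ be the vector of cell masses of $\nu$. We observe the cell $y_i$ of each sample.

An *$\alpha$-contamination of the model* is a measurable map $\mathcal P:\mathcal M(\mathcal X)\to\mathcal M(\mathcal X)$ with $\mathcal P(\nu)\ge(1-\alpha)\nu$. It moves each measure by at most $\alpha$ in total variation. The corresponding posterior is $\pi_n(d\nu)\propto\prod_i\mathcal P(\nu)(y_i)\,\pi(d\nu)$.

Define a prior $\pi_*$ as follows. Choose $j\ge1$ with probability $2^{-j}$, and then a histogram at resolution $2^{-j}$ whose cell masses are uniform on the simplex.

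**Theorem 3.1 (Stability).** *Let $\alpha\le1/2$ and $\kappa=1/(n\delta^d)$. Let $y_1,\dots,y_n$ be any cells, with empirical distribution $\widehat p$. For every prior $\pi\ge(1-\alpha)\pi_*$ and every $\alpha$-contamination $\mathcal P$,*

$$
\int d_{\rm TV}(\nu_\delta,\widehat p)\,\pi_n(d\nu)\le\alpha+\sqrt{2\alpha+\kappa\log(e+e/\kappa)} .
$$

This bound is deterministic. The prior and the model may therefore be contaminated after the data are seen, as in classical sensitivity analysis.

For the converse it suffices to consider faulty sensors. Given a measurable $u:\mathcal X\to[0,1]$ and a background $\rho\in\mathcal M(\mathcal X)$, put

$$
\mathcal P(\nu)=(1-\alpha u)\,\nu+\alpha\,\nu(u)\,\rho .\tag{3.1}
$$

**Theorem 3.2 (Brittleness of Every Prior).** *Suppose $\liminf_n n\delta_n^d=0$, and let $\pi$ be any prior. For every $\rho$ in a residual subset of $\mathcal M(\mathcal X)$ there are sample sizes $n_j\to\infty$ with the following property.*

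*Let $\alpha\in(0,1]$, let $u:\mathcal X\to[0,1]$ be measurable with $u^*:=\operatorname{ess\,sup}_\pi\nu(u)>0$, and let $\mu$ have a bounded density with respect to $\rho$. Draw i.i.d. data from $\mathcal P(\mu)$, and let $\pi_n$ be the posterior in the model (3.1) given the first $n$ samples at resolution $\delta_n$. Then, almost surely,*

$$
\int\nu(u)\,\pi_{n_j}(d\nu)\longrightarrow u^* .
$$

Measures with full support form a residual set, so $\rho$ can be chosen to make the admissible $\mu$ weakly dense. Taking $d=1$ and $u(x)=x$ gives the first half of Proposition 1.2. The second half follows from Theorem 3.1 and the law of large numbers.

**Remark 3.3.** Tempering does not help. Theorem 3.2 remains true if the likelihood is raised to powers $\zeta_n\in(0,1]$ with $n\zeta_n\to\infty$ (see Section 7.2).

## 4. Bounds on the Error of the Best Prior

### 4.1 Stability Under Small Entropy

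The sufficiency half of Theorem 1.4 holds even under misspecification.

**Theorem 4.1.** *For every model $\mathcal A$ there is a prior, independent of $n$, with the following property. Let $1/n\le r\le1$, let $W$ be an instrument and $B$ an event. Suppose the readings are i.i.d. with a law $p$ such that $d_{\rm TV}(p,\mu W)\le r$ for some $\mu\in\mathcal A$. Then*

$$
\mathbb E\,|\widehat\Phi-p(B)|\le C\Big(\frac{H(\mathcal A,r)}n+r\log\frac er\Big)^{1/2}.
$$

### 4.2 Brittleness Under Large Entropy

**Idea of the lower bound.** The factor $q(\nu)^{n_\dagger}$ in (2.1) penalizes measures that put mass where the detector is efficient. The other factor should repay this penalty by rewarding measures that predict where the counts fall. When the entropy is large, no prior can collect that reward for most members of the model. The posterior then excludes a half-space that contains the truth.

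Our first lemma says that an accurate prior cannot do this.

**Lemma 4.2.** *Let $\mathcal X$ be finite, $0<\gamma\le1$, $0<\eta\le\gamma/640$ and $e_n(\pi,\mathcal A)\le\eta$. Put*

$$
L=25+\log\frac6\gamma+\frac n2\Big(\frac{640\,\eta}{\gamma}\Big)^2.\tag{4.1}
$$

*Let $\mu\in\mathcal A$, let $g:\mathcal X\to[-1,1]$, and let $V$ be a counting instrument with $b>0$ wherever $h\mu>0$. Then, with probability at least $9/10$ under $(\mu V)^n$,*

$$
\pi_V\big(\nu(g)>\mu(g)-\gamma\,\big|\,Y\big)\ge e^{-L}.
$$

The second lemma finds, in any large finite set, a random element that is diffuse but nearly constant in each fixed direction.

**Lemma 4.3.** *Let $v$ map a finite set $\mathcal F$ into the unit ball of a real Hilbert space, and let $\beta>0$. There is a probability measure $Q$ on $\mathcal F$, with all masses in $(0,e^{4\beta}/|\mathcal F|]$, such that for every vector $z$*

$$
\mathbb E_Q\exp\langle z,v-\mathbb E_Qv\rangle\le\exp\big(\|z\|^2/(4\beta)\big).\tag{4.2}
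$$

We can now state the main result.

**Theorem 4.4 (Main Theorem).** *For every model $\mathcal A$, every prior $\pi$, every $n\ge1$ and every $r\in(0,1)$,*

$$
e_n(\pi,\mathcal A)\ \ge\ c\,r^{32}\min\Big\{1,\sqrt{H(\mathcal A,r)/n}\Big\}.
$$

This gives the necessity in Theorem 1.4. Sufficiency follows from Theorem 4.1 on letting $n\to\infty$ and then $r\to0$.

**Example 4.5.** Let $\mathcal A=\{N(\theta,I_k):|\theta|\le1\}$ and $k\le n$. Total variation is comparable to Euclidean distance on this model, so

$$
c\sqrt{k/n}\le\mathcal E_n(\mathcal A)\le C\sqrt{(k/n)\log(en/k)} .
$$

The obstruction is thus already present in smooth parametric families.

**Example 4.6.** Let $\mathcal A$ consist of the densities on $[0,1]^d$ whose Hölder norm of order $a$ is at most $2$. Then $H(\mathcal A,r)\asymp r^{-d/a}$ for small $r$ [14, 26]. Up to constants depending on $a$ and $d$, for $n\ge2$,

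$$
n^{-32a/d}\lesssim\mathcal E_n(\mathcal A)\lesssim n^{-a/(2a+2d)}\sqrt{\log n}.
$$

Every prior suffers the curse of dimensionality when estimating one probability.

## 5. Relation to Bayesian Robustness and Consistency

### 5.1 Robustness

The worst perturbations in [19, Section 6] remove all the mass near an observed point. A contamination cannot do this, so Theorem 3.1 is compatible with their result. Theorem 3.2 reaches the same essential supremum as [19], for linear quantities of interest, using a fixed perturbation that actually generated the data.

Sensitivity of the law of the posterior to the prior is studied in [18]. The well-posedness theory of Bayesian inverse problems [15, 24, 25] gives continuity for a fixed experiment, with bounds that deteriorate as the posterior concentrates. Other authors obtain robustness by changing the updating rule [2, 3, 17]. Our question is what Bayes' rule itself can achieve.

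### 5.2 Consistency and Inconsistency

Prior mass and entropy conditions are classical sufficient conditions for consistency [4, 11, 23]; see also [13]. Theorems 3.1 and 4.1 belong to that tradition and use its method of bounding the marginal likelihood from below.

The inconsistency results of Freedman [9, 10], Diaconis and Freedman [7], and Pruitt (see [12]) concern particular priors or topologically generic ones. Tail-free priors are weakly consistent everywhere under direct observation, whereas Theorem 3.2 exempts no prior. Its mechanism has a precedent for mixtures of Dirichlet processes, where the absence of ties drives the posterior towards the base measure [16].

The closest earlier result is that of Robins and Ritov [21], developed by Ritov, Bickel, Gamst and Kleijn [20]. In a nonparametric missing-data model, they show that no prior that ignores the known sampling probabilities gives a uniformly consistent estimate of a mean. Their proof uses the fact that these probabilities drop out of the likelihood. The paper [20] gives further examples, including failures of plug-in estimation in white noise. Ryabko [22] gives a failure of all priors in misspecified prediction.

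Theorem 4.4 shows that a failure of the Robins–Ritov kind occurs in every model of large entropy, and Theorem 4.1 shows that it occurs in no other. To our knowledge, neither this characterization nor the rate in Proposition 1.3 was known.

Some of our tools are borrowed. Lemma 4.3 is a simple relative of the measure decompositions of Austin [1] and Eldan [8]. The homothety in Section 7.7 comes from Blum and Kalai's analysis [5] of Cover's universal portfolio [6]. The identity (7.6) is the usual second-moment computation for mixtures.

## 6. Conclusions and Further Developments

It was suggested in [19] that reliable inference requires models whose coarseness matches the available information. For a prior that must serve all instruments, Theorem 1.4 makes this exact: the model must be describable, to each fixed accuracy, in $o(n)$ bits. On a grid, $1/(n\delta^d)$ plays the role of the Courant number.

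The lower bounds concern priors chosen independently of the instrument. They say nothing about priors designed for one experiment and one question. The exponent $32$ has not been optimized, and our bounds do not determine the exact rate in Example 4.6.

## 7. Proofs

### 7.1 Proof of Theorem 3.1

Put $D(\nu)={\rm KL}(\widehat p\,\|\,\mathcal P(\nu)_\delta)$. Then $\pi_n=Z^{-1}e^{-nD}\pi$, where $Z=\int\prod_i\big(\mathcal P(\nu)(y_i)/\widehat p(y_i)\big)\,\pi(d\nu)$.

Let $N_y$ be the cell counts. Under the uniform law on the simplex, $\prod_i\nu(y_i)$ has mean

$$
\binom{n+K-1}{n}^{-1}\frac{\prod_yN_y!}{n!}\ \ge\ \binom{n+K-1}{n}^{-1}\prod_i\widehat p(y_i),
$$

because a multinomial probability is at most one. Hence $Z\ge\delta(1-\alpha)^{n+1}\binom{n+K-1}{n}^{-1}$.

We have $\int e^{nD}d\pi_n\le1/Z$, $\delta^{-1}\le e^K$ and $\binom{n+K-1}{n}\le(e+en/K)^K$. Jensen's inequality therefore gives

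$$
\int D\,d\pi_n\le4\alpha+2\kappa\log(e+e/\kappa).
$$

Conclude by Pinsker's inequality and $d_{\rm TV}(\nu,\mathcal P(\nu))\le\alpha$. ∎

### 7.2 Proof of Theorem 3.2

For a prior $\pi$ and a measure $\rho$ on a finite set, define

$$
f_k(x_1,\dots,x_k)=\int\prod_{i=1}^k\nu(x_i)\,\pi(d\nu),\qquad A_k(\rho)=\big\langle\sqrt{f_k},(\sqrt\rho)^{\otimes k}\big\rangle ,
$$

with $f_0=A_0=1$. The vector $\sqrt{f_k}$ has norm one. So if $\rho,\rho'$ are i.i.d. random measures, the Cauchy–Schwarz inequality gives

$$
\mathbb E A_k(\rho)\le\big\|\mathbb E(\sqrt\rho)^{\otimes k}\big\|=\big(\mathbb E\langle\sqrt\rho,\sqrt{\rho'}\rangle^k\big)^{1/2}.\tag{7.1}
$$

Write $A_k^{(n)}$ for this quantity computed from the cell masses at resolution $\delta_n$. Let $G_j$ be the interior of the set of $\rho$ such that, for some $n\ge j$,

$$
A^{(n)}_k(\rho)<j^{-k}\quad\text{for }1\le k\le n.\tag{7.2}
$$

*The set $G_j$ is dense.* Let $O$ be a non-empty open set, and choose $\rho_0\in O$ with Lebesgue density bounded by some $C_0$. Let $N$ be a power of two such that $p=N^{-d}$ satisfies $j\sqrt{2p}<1/2$. Call the dyadic cubes of side $N\delta_n$ *blocks*. Choose $n\ge j$ with $n\delta_n^d$ so small that $nC_0(N\delta_n)^d\le p$ and that every measure with the same block masses as $\rho_0$ lies in $O$.

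Independently for each block $E$, put the mass $\rho_0(E)$ at the centre of a uniformly chosen cell of $E$. For two independent copies of the resulting measure,

$$
\langle\sqrt\rho,\sqrt{\rho'}\rangle=\sum_E\rho_0(E)\,\xi_E ,
$$

where the $\xi_E$ are independent Bernoulli$(p)$ variables. In the expansion of the $k$-th power, each successive index either is new and contributes a factor $p$, or repeats an earlier one. For $k\le n$ the $k$-th moment is therefore at most $(p+k\max_E\rho_0(E))^k\le(2p)^k$.

By (7.1), $\mathbb E\sum_{k=1}^nj^kA_k^{(n)}(\rho)<1$, so some realization $\rho\in O$ satisfies (7.2). It gives no mass to cell boundaries, so the cell masses are weakly continuous at $\rho$. Hence $\rho\in G_j$.

*Conclusion.* Fix $\rho$ in the residual set $\bigcap_jG_j$, and let $n_j\ge j$ be given by (7.2). The data law satisfies $\mathcal P(\mu)\le C_1\rho$ for some $C_1$. Let $0<a<a'<a''<u^*$. For every cell $y$,

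$$
\alpha\nu(u)\rho(y)\le\mathcal P(\nu)(y)\le\alpha\nu(u)\rho(y)+\nu(y).
$$

Consequently

$$
\pi_n(\nu(u)\le a)\le\frac{Z_n}{\pi(\nu(u)>a'')\,(\alpha a'')^n},\qquad Z_n=\int\prod_{i=1}^n\Big(\alpha a+\frac{\nu(y_i)}{\rho(y_i)}\Big)\pi(d\nu).
$$

Expand the product and use the subadditivity of the square root. For $n=n_j$ this gives

$$
\mathbb E\sqrt{Z_n}\le\sum_k\binom nk(\alpha a)^{(n-k)/2}C_1^kA_k^{(n)}(\rho)\le\big(\sqrt{\alpha a}+C_1/j\big)^n.
$$

By Markov's inequality and the Borel–Cantelli lemma, almost surely $Z_{n_j}\le(\alpha a')^{n_j}$ for all large $j$. Thus $\pi_{n_j}(\nu(u)\le a)\to0$. Let $a\uparrow u^*$ along a sequence. Since $\pi_n\ll\pi$, the theorem follows.

For Remark 3.3, Jensen's inequality bounds the tempered numerator by $Z_n^{\zeta_n}$. The resulting bound is $(a'/a'')^{n\zeta_n}/\pi(\nu(u)>a'')$, which also tends to zero. ∎

### 7.3 Proof of Theorem 4.1

The assertion is trivial unless $r\le1/4$ and $H:=H(\mathcal A,r)<\infty$. In particular we may assume $H(\mathcal A,1/4)<\infty$.

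For each $l\ge2$ with $H(\mathcal A,2^{-l})<\infty$, fix a maximal subset of $\mathcal A$ whose points are more than $2^{-l}$ apart. Draw such an $l$ with probability proportional to $2^{-l}$, draw $P$ uniformly from the corresponding subset, and set $\varepsilon=2^{1-l}$. Given independent copies $(\varepsilon_k,P_k)$, let $\pi$ be the law of

$$
\sum_{k\ge1}\varepsilon_1\cdots\varepsilon_{k-1}(1-\varepsilon_k)P_k .
$$

Then $\pi$ is also the law of $(1-\varepsilon)P+\varepsilon\nu$, where $\nu\sim\pi$ is independent of $(\varepsilon,P)$.

Take $l$ with $r\le2^{-l}<2r$ and put $\varepsilon=2^{1-l}$. By maximality, some $P$ at level $l$ satisfies $d_{\rm TV}(p,PW)\le\varepsilon$. The pair $(\varepsilon,P)$ has probability at least $\varepsilon e^{-H}/2$.

Since $|p\wedge PW|\ge1-\varepsilon$, we can write $p=(1-\varepsilon)p_1+\varepsilon p_2$ with probability measures $p_1,p_2$ such that $(1-\varepsilon)p_1\le PW$. Let $I$ and $O$ be the sets of indices of the readings drawn from $p_1$ and from $p_2$. Write $Z(\cdot)$ for the marginal likelihood of a list of readings. The invariance of $\pi$ gives

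$$
Z(Y)\ge\tfrac12\varepsilon e^{-H}\,\varepsilon^{|O|}Z(Y_O)\,(1-\varepsilon)^{2|I|}\prod_{i\in I}p_1(Y_i)\ \ge\ e^{-\omega}Z(Y_O)\prod_{i\in I}p_1(Y_i),\tag{7.3}
$$

where $\omega=H+1+(|O|+1)\log(1/\varepsilon)+4n\varepsilon$.

Condition on $O$ and $Y_O$. If $Z(Y_O)=0$, then $\widehat\Phi$ is the sample frequency. Otherwise put $\Delta(\nu)=\sum_{i\in I}(\mathbf 1_B(Y_i)-\nu W(B))$. By (7.3) and fact (d) of Section 8,

$$
\mathbb E\int e^{\Delta^2/n}d\pi_W\le\frac{e^\omega}{Z(Y_O)}\int\prod_{i\in O}\nu W(Y_i)\sum_{y_I}\prod_{i\in I}\nu W(y_i)\,e^{\Delta^2/n}\,\pi(d\nu)\le\sqrt2\,e^\omega .
$$

By Jensen's inequality, the conditional expectation of $\int\Delta^2d\pi_W$ is at most $n(\omega+1)$. The sample frequency differs from $\nu W(B)$ by at most $(|\Delta(\nu)|+|O|)/n$. Therefore

$$
\mathbb E|\widehat\Phi-p(B)|\le\sqrt{(\mathbb E\omega+1)/n}+\varepsilon+1/(2\sqrt n).
$$

The theorem follows from $\mathbb E|O|=n\varepsilon$, $2r\le\varepsilon<4r$ and $1/n\le r$. ∎

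### 7.4 Proof of Lemma 4.2

Put $w=640\eta/\gamma\le1$. Define an instrument $W$ by splitting the reading $\dagger$ of $V$ into two readings:

$$
W(\pm|x)=\tfrac12V(\dagger|x)\pm\tfrac w{16}\big(g(x)-\mu(g)\big).
$$

These numbers are positive because $V(\dagger|x)\ge1/2$.

Let $D(\nu)=\nu(g)-\mu(g)$, so that $\nu W(+)-\nu W(-)=wD(\nu)/8$. Applying $e_n(\pi,\mathcal A)\le\eta$ to the events $\{+\}$ and $\{-\}$ gives

$$
\mathbb E\Big|\int D\,d\pi_W\Big|\le\frac{16\eta}w=\frac\gamma{40}.
$$

So $\int D\,d\pi_W\ge-\gamma/2$ with probability at least $19/20$. Since $D\le2$, this implies $\pi_W(D>-\gamma)\ge\gamma/6$.

Merging $+$ and $-$ turns the $W$-readings into $V$-readings. Given the latter, the $n_\dagger$ signs $\epsilon_i$ are independent and fair under $\mu$. Hence $|\sum\epsilon_i|\le5\sqrt n$ with probability at least $24/25$.

The posterior $\pi_W$ is $\pi_V$ reweighted by $\prod_i(1+\epsilon_ia(\nu))$, where

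$$
a(\nu)=\frac{wD(\nu)}{8\,\nu V(\dagger)},\qquad|a(\nu)|\le \frac w2 .
$$

For $|x|\le1/2$ we have $x-x^2\le\log(1+x)\le x$. On the event just described, the logarithm of the weight therefore oscillates over $\nu$ by at most $5w\sqrt n+nw^2/4\le25+nw^2/2$. On the intersection of the two events,

$$
\pi_V(D>-\gamma)\ge(\gamma/6)\,e^{-25-nw^2/2}=e^{-L}.\qquad∎
$$

### 7.5 Proof of Lemma 4.3

Let $U$ be the uniform distribution on $\mathcal F$. Let $Q$ minimize ${\rm KL}(Q\|U)-\beta\|\mathbb E_Qv\|^2$. Put $\bar v=\mathbb E_Qv$, and let $\tilde Q$ be the probability measure proportional to $e^{2\beta\langle\bar v,v\rangle}U$.

Expanding the square around $\bar v$, minimality says that for every $Q'$

$$
{\rm KL}(Q'\|\tilde Q)\ge{\rm KL}(Q\|\tilde Q)+\beta\|\mathbb E_{Q'}v-\bar v\|^2 .
$$

Taking $Q'=\tilde Q$ shows that $Q=\tilde Q$, which gives the bounds on the masses. By the Gibbs variational formula,

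$$
\log\mathbb E_Qe^{\langle z,v-\bar v\rangle}=\sup_{Q'}\big\{\langle z,\mathbb E_{Q'}v-\bar v\rangle-{\rm KL}(Q'\|Q)\big\}\le\sup_x\big\{\langle z,x\rangle-\beta\|x\|^2\big\}=\frac{\|z\|^2}{4\beta}.\qquad∎
$$

### 7.6 Proof of Theorem 4.4

#### Reductions

Let $\mathcal F\subseteq\mathcal A$ be a finite set of at least two points that are more than $r$ apart. Put

$$
H=\log|\mathcal F|,\qquad \ell=\min\{H,n\},\qquad\tau=10^{-8}r,\qquad\eta=e_n(\pi,\mathcal A).
$$

It suffices to prove that $\eta\ge c\,\tau^{32}\sqrt{\ell/n}$.

Choose $\mu,\mu'\in\mathcal F$ and a set $A$ with $\mu(A)-\mu'(A)>r$. Consider the binary instrument

$$
W(+|x)=\frac12+\frac{\mathbf 1_A(x)-\mu'(A)}{4\sqrt n}.
$$

Then $\mu W(+)-\mu'W(+)>r/(4\sqrt n)$, while ${\rm KL}((\mu W)^n\|(\mu'W)^n)\le1/4$. Facts (a) and (b) give $\eta\ge r/(16\sqrt n)$. This settles the case $\ell<\tau^{-57}$, so assume $\ell\ge\tau^{-57}$. Set

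$$
\sigma=\tau^4,\quad\gamma=\sigma/8,\quad M=\tau^{-17},\quad s=\tau^{19},\quad m=\tau^{35}\ell,\quad t=m/n .
$$

We may also assume $\eta\le\gamma/640$. With $L$ as in (4.1), we shall prove

$$
L\ge\tau^2sm=\tau^{56}\ell.\tag{7.4}
$$

Since $\tau^{56}\ell\ge1/\tau\ge2(25+\log(6/\gamma))$, this implies $n(640\eta/\gamma)^2\ge\tau^{56}\ell$, which is the required bound.

Some finite measurable partition of $\mathcal X$ keeps the points of $\mathcal F$ more than $r$ apart. After merging null cells into another cell, each cell is charged by some member of $\mathcal F$. We use only instruments that are constant on cells. By pushing the prior and the model forward, we may therefore assume that $\mathcal X$ is this finite set of cells.

Represent $\mu\in\mathcal F$ by the region under its graph,

$$
v_\mu(x,a)=\mathbf 1\{a<\mu(x)\}.
$$

This is a unit vector in $L^2(\mathcal X\times(0,\infty))$. Let $Q$ be given by Lemma 4.3 with $\beta=H/8$. Its masses are at most $e^{-H/2}\le1/2$. Put

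$$
\bar\mu=\mathbb E_Q\mu>0,\qquad\mu^-=\mu\wedge M\bar\mu,\qquad\mu^+=\mu-\mu^- .
$$

We distinguish two cases according to the size of the peaks $\mu^+$.

#### First case: $\mathbb E_Q|\mu^+|>2\sigma$

In this case $Q(|\mu^+|\ge\sigma)\ge\sigma$.

We first show that independent peaks hardly overlap. Fix $\mu$ and let $z(x,a)=\mathbf 1\{M\bar\mu(x)\le a<\mu(x)\}$. Then $\|z\|\le1$ and $\langle z,v_{\mu'}\rangle=|\mu^+\wedge\mu'^+|$.

By Markov's inequality, $Q(\mu'(x)>a)\le1/M$ on the support of $z$. So the overlap has mean at most $1/M$ when $\mu'\sim Q$. By (4.2) and Chernoff's bound, it exceeds $2/M$ with probability at most $e^{-\beta/M^2}\le e^{-4m}$. Moreover,

$$
\langle\sqrt{\mu^+},\sqrt{\mu'^+}\rangle\le\min\big\{1,(2|\mu^+\wedge\mu'^+|)^{1/2}\big\}.
$$

Hence (7.1) gives

$$
\mathbb E_QA_k(\mu^+)\le(\sqrt2M^{-1/4})^k+e^{-2m}.\tag{7.5}
$$

For the truth $\mu$, let $g=\mu^+/\mu$, with $0/0=0$. Use the counting instrument with $h=tg$ and $b=t\mu^+$. Then $\mu V=2t\mu^+$ on $\mathcal X$. The $\pi$-integral of the product in (2.1) is at most

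$$
Z=\int\prod_{i:\,Y_i\in\mathcal X}\Big(1+\frac{\nu(Y_i)}{\mu^+(Y_i)}\Big)\pi(d\nu).
$$

Expanding as in Section 7.2, we get $\mathbb E\sqrt Z\le\sum_k\binom nk(2t)^kA_k(\mu^+)$. By (7.5), the $Q$-average of this sum is at most $2\exp(3mM^{-1/4})$. We can therefore fix $\mu$ such that

$$
\mu(g)=|\mu^+|\ge\sigma,\qquad\mathbb E\sqrt Z\le(2/\sigma)\exp(3mM^{-1/4}).
$$

On the support of $g$ we have $\bar\mu<\mu/M$. Thus $\bar\mu(g)\le1/M$, and some $\mu'\in\mathcal F$ has $\mu'(g)\le1/M\le\gamma$. Apply Lemma 4.2 to $\mu'$, to $-g$, and to the instrument with $h=0$ and $b=0$. This gives $\pi(\nu(g)<\sigma/4)\ge e^{-L}$.

Now apply Lemma 4.2 to $\mu$, $g$ and $V$, and apply Markov's inequality to $\sqrt Z$ and to $n-n_\dagger$. With positive probability we have simultaneously

$$
\pi_V(\nu(g)>3\sigma/4)\ge e^{-L},\qquad\log Z\le2\log(20/\sigma)+6mM^{-1/4},\qquad n_\dagger\ge n/2 .
$$

The product in (2.1) is at least one. By (2.2), on this event

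$$
e^{-L}\le\pi_V(\nu(g)>3\sigma/4)\le\frac{Z\,e^{-m\sigma/4}}{\pi(\nu(g)<\sigma/4)}\le Z\,e^{L-m\sigma/4}.
$$

Finally, $6M^{-1/4}=6\tau^{1/4}\sigma\le\sigma/16$ and $m\sigma\ge\tau^{-18}$. Hence $2L\ge m\sigma/8$, which implies (7.4).

#### Second case: $\mathbb E_Q|\mu^+|\le2\sigma$

**Step 1: test functions.** Let $\theta=r/4$. Let $\varphi_\mu$ be the function $(\mu-\bar\mu)/(\theta\bar\mu)$ truncated to $[-1,1]$, and put

$$
g_\mu=\tfrac12(\varphi_\mu-\mathbb E_Q\varphi).
$$

Then $|g_\mu|\le1$ and $\mathbb E_Qg_\mu=0$.

Let $\mu,\mu'$ be independent with law $Q$, and put $D=\mu(g_\mu)-\mu'(g_\mu)$. Pointwise, $(\mu-\bar\mu)\varphi_\mu\ge|\mu-\bar\mu|-\theta\bar\mu$. Since $\mu\ne\mu'$ with probability at least $1/2$, we also have $\mathbb E\|\mu-\bar\mu\|_1\ge\frac12\mathbb E\|\mu-\mu'\|_1\ge r/2$. Hence

$$
\mathbb ED=\tfrac12\,\mathbb E(\mu-\bar\mu)(\varphi_\mu)\ge r/8 .
$$

For $|f|\le1$ we have $\bar\mu(fg_\mu)=\langle z,v_\mu-\mathbb E_Qv\rangle$, where

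$$
z(x,a)=\frac{f(x)}{2\theta}\mathbf 1\{|a-\bar\mu(x)|<\theta\bar\mu(x)\},\qquad\|z\|^2\le\frac2r .
$$

Take $f=g_{\mu'}$ and apply (4.2) to $mz$. This gives

$$
\log\mathbb E\exp\big(m\,\bar\mu(g_\mu g_{\mu'})\big)\le\frac{m^2}{2\beta r}\le\tau^2sm .
$$

**Step 2: two coupled experiments.** Given $(\mu,\mu')$, write $g=g_\mu$. The first experiment has truth $\mu$ and counting instrument $V$. The second has truth $\mu'$ and counting instrument $V'$. They are defined by

$$
h=ts(1+\tau g),\quad b=t\bar\mu-h\mu^-+h\mu^+;\qquad h'=ts,\quad b'=t\bar\mu-h'\mu'^-+h'\mu'^+ .
$$

Primes will refer to the second experiment. Since $sM=\tau^2$,

$$
(1-2\tau^2)\,t\bar\mu+h\mu^+\le b\le t\bar\mu+h\mu^+,\qquad\mu V=t\bar\mu+2h\mu^+\ \text{ on }\mathcal X,
$$

and likewise with primes.

Generate the readings as a mixture. Call a reading *regular* if it comes from the component $t\bar\mu$, and *exceptional* if it comes from $2h\mu^+$. Couple the two experiments so that they have the same regular readings $(x_i)_{i\in I}$. These are independent of $(\mu,\mu')$.

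Define a probability measure on pairs $(\nu,S)$ with $S\subseteq I$ by

$$
R(d\nu,S)\propto\pi(d\nu)\prod_{i\in S}\frac{s\,\nu(x_i)}{\bar\mu(x_i)} .
$$

It depends only on the regular readings. Its normalizing constant is at least one, because of the term $S=\varnothing$.

Expand the regular factors in (2.1). This shows that $\pi_V$ is the $\nu$-marginal of $R$ reweighted by $G\,U\,F\,q^{n_\dagger}$, where

$$
G=\prod_{i\in S}(1+\tau g(x_i)),\qquad U=\prod_{i\in S}\frac{t\bar\mu(x_i)}{b(x_i)},\qquad F=\prod_{i\text{ exceptional}}\Big(1+\frac{h\nu}b(Y_i)\Big)\ge1 .
$$

In the second experiment $q'$ does not depend on $\nu$, so the weight is just $U'F'$.

**Step 3: the factors $G$, $U$ and $F$ have little effect.** Put $\Lambda=\log R(e^{|S|})$. Dropping the normalizing constant gives $\mathbb Ee^\Lambda\le(1+ets)^n$, so $\mathbb E\Lambda\le3sm$. By Jensen's inequality, $R(e^{a|S|})\le e^{a\Lambda}$ for $0\le a\le1$.

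For $T\subseteq I$ let $c_T=\mathbb E_{\mu\sim Q}\prod_{i\in T}g_\mu(x_i)$, and put

$$
\Upsilon=\sum_{T\subseteq I}c_T^2=\mathbb E_{\mu,\tilde\mu\sim Q}\prod_{i\in I}\big(1+g_\mu(x_i)g_{\tilde\mu}(x_i)\big),\tag{7.6}
$$

where $\mu,\tilde\mu$ are independent. Averaging over the regular readings and using Step 1,

$$
\mathbb E\Upsilon=\mathbb E\big(1+t\bar\mu(g_\mu g_{\tilde\mu})\big)^n\le e^{\tau^2sm}.
$$

For every $S\subseteq I$, the Cauchy–Schwarz inequality gives

$$
\mathbb E_{\mu\sim Q}\prod_{i\in S}(1\pm\tau g_\mu(x_i))=\sum_{T\subseteq S}(\pm\tau)^{|T|}c_T\le(1+\tau^2)^{|S|/2}\sqrt\Upsilon .
$$

Since $(1+\tau g)^{-1}\le(1-\tau g)/(1-\tau^2)$, it follows that $\mathbb E_{\mu\sim Q}G^{\pm1}\le e^{2\tau^2|S|}\sqrt\Upsilon$. Define

$$
\Gamma=\log R\big((G+G^{-1})e^{6\tau^2|S|}\big)\ge0 .
$$

Because $R$ does not depend on $\mu$, we obtain $\mathbb E_{\mu\sim Q}e^\Gamma\le2\sqrt\Upsilon\,e^{8\tau^2\Lambda}$. By Jensen's inequality and $\tau^2sm\ge1$,

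$$
\mathbb E\Gamma\le26\,\tau^2sm .
$$

Next, the bounds on $b$ give

$$
e^{-J_1}\le U\le e^{3\tau^2|S|},\qquad J_1=\sum_{i\in I}\log\Big(1+\frac{h\mu^+}{t\bar\mu}(x_i)\Big).
$$

Here $\mathbb E[J_1\,|\,\mu]\le n\mu^+(h)\le2sm|\mu^+|$.

Finally, an exceptional reading has law $h\mu^+/\mu^+(h)$, and $b\ge h\mu^+$. For each $\nu$, its factor in $F$ therefore has mean at most

$$
1+\frac{\nu(h)}{\mu^+(h)}\le1+\frac3{|\mu^+|}.
$$

Let $J_2$ be the number of exceptional readings times $\log(1+3/|\mu^+|)$, with $J_2=0$ if $\mu^+=0$. Then, for every $\nu$,

$$
\mathbb E\big[F(\nu)\,\big|\,\mu,\mu',\text{ the types of all readings, the regular readings}\big]\le e^{J_2}.\tag{7.7}
$$

The expected number of exceptional readings is at most $3sm|\mu^+|$. Since $\log(1+x)\le\sqrt x$, we get $\mathbb E[J_2\,|\,\mu]\le6sm|\mu^+|^{1/2}$. The hypothesis of the present case now gives

$$
\mathbb E(J_1+J_2)\le8sm\sqrt{2\sigma}\le12\,\tau^2sm .
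$$

The same bounds hold with primes. Thus the non-negative variable $\Xi=\Gamma+J_1+J_2+J_1'+J_2'$ satisfies $\mathbb E\Xi\le50\tau^2sm$.

**Step 4: comparison of the two posteriors.** We have $\mathbb ED\ge r/8=10^8\tau/8$. By averaging, we can fix a pair $(\mu,\mu')$ such that

$$
\tfrac12sm\tau(D-2\gamma)-40\,\mathbb E[\Xi\,|\,\mu,\mu']\ \ge\ 30\,\tau^2sm .\tag{7.8}
$$

In particular $D>2\gamma$. Let

$$
E_+=\{\nu:\nu(g)>\mu(g)-\gamma\},\qquad E_-=\{\nu:\nu(g)<\mu'(g)+\gamma\}.
$$

Consider the following statements.

1. $\pi_V(E_+)\ge e^{-L}$ and $\pi_{V'}(E_-)\ge e^{-L}$.
2. $R(Ge^{3\tau^2|S|}F)\le100e^{J_2}R(Ge^{3\tau^2|S|})$ and $R(\mathbf 1_{E_-}e^{3\tau^2|S|}F')\le100e^{J_2'}R(\mathbf 1_{E_-}e^{3\tau^2|S|})$.
3. $\Xi\le10\,\mathbb E[\Xi\,|\,\mu,\mu']$ and $n_\dagger\ge n/2$.

By Lemma 4.2, (7.7) and Markov's inequality, they fail with probabilities at most $1/5$, $1/50$ and $1/10+4t$ respectively. Fix an outcome at which all three hold.

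In the second experiment, the Cauchy–Schwarz inequality gives

$$
e^{-L}\le\frac{R(\mathbf 1_{E_-}U'F')}{R(U'F')}\le100\,e^{J_1'+J_2'+\Gamma/2}\,R(E_-)^{1/2}.\tag{7.9}
$$

In the first experiment, we use (2.2) and $R(E_-)^2\le R(\mathbf 1_{E_-}G)\,R(G^{-1})$ to get

$$
e^{-L}\le e^{-sm\tau(D-2\gamma)/2}\,\frac{R(GUF)}{R(\mathbf 1_{E_-}GU)}\le e^{-sm\tau(D-2\gamma)/2}\,\frac{100\,e^{J_1+J_2+2\Gamma}}{R(E_-)^2}.\tag{7.10}
$$

Multiply (7.10) by the fourth power of (7.9) and take logarithms:

$$
\tfrac12sm\tau(D-2\gamma)\le5L+24+4\Xi .
$$

Together with statement 3 and (7.8), this gives $5L+24\ge30\tau^2sm$. Since $\tau^2sm\ge1$, we obtain (7.4). ∎

### 7.7 Proof of Proposition 1.3

Let $k=\lfloor K/2\rfloor$ and form $k$ disjoint pairs of points. A word in $\{0,1\}^k$ selects one point from each pair, and we associate with it the uniform measure on the selected points. For $k\ge8$, fact (c) gives $H(\mathcal M(\mathcal X),1/9)\ge cK$. For $k<8$, two Dirac masses give the same bound. Theorem 4.4 yields the lower bound.

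Now let $\pi$ be uniform on the simplex and let $p=\mu W$. Write $Z(y)$ for the marginal likelihood of $y=(y_1,\dots,y_{n+1})$. The map $\nu\mapsto(1-\varepsilon)\nu+\varepsilon\mu$ sends the simplex into itself and has Jacobian $(1-\varepsilon)^{K-1}$. Hence

$$
\int\prod_{i=1}^{n+1}\big((1-\varepsilon)\nu W(y_i)+\varepsilon p(y_i)\big)\,\pi(d\nu)\le(1-\varepsilon)^{1-K}Z(y).
$$

The two sides agree at $\varepsilon=0$. Comparing their derivatives there gives

$$
\sum_{i=1}^{n+1}p(y_i)\,Z(y_{-i})\le(n+K)\,Z(y),
$$

where $y_{-i}$ omits the $i$-th reading.

Let $\widehat p$ be the posterior mean of $\nu W$ after $n$ readings, so that $\widehat p(y_{n+1})=Z(y)/Z(y_{-(n+1)})$. Divide the last inequality by $Z(y)$, which is positive $p^{n+1}$-almost surely, and take expectations. By exchangeability,

$$
\mathbb E\,\chi^2(p\|\widehat p)=\mathbb E\,\frac{p(Y_{n+1})}{\widehat p(Y_{n+1})}-1\le\frac{K-1}{n+1}.
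$$

The upper bound follows from fact (a) and Jensen's inequality. ∎

## 8. Appendix

We have used the following classical facts. For (a)–(c) see [26, Chapter 2].

**(a)** $d_{\rm TV}\le\sqrt{{\rm KL}/2}$ (Pinsker), ${\rm KL}\le\chi^2$, and $d_{\rm TV}\le\frac12\sqrt{\chi^2}$.

**(b)** (Le Cam) For any statistic $T$, laws $P,P'$ and real numbers $a,a'$,
$$\mathbb E_P|T-a|+\mathbb E_{P'}|T-a'|\ge|a-a'|\,\big(1-d_{\rm TV}(P,P')\big).$$

**(c)** (Varshamov–Gilbert) For $k\ge8$ there are at least $2^{k/8}$ words in $\{0,1\}^k$ with pairwise Hamming distances at least $k/8$.

**(d)** If $N$ is binomial with at most $n$ trials, then $\mathbb E\exp((N-\mathbb EN)^2/n)\le\sqrt2$. This follows by averaging Hoeffding's bound $\mathbb Ee^{\lambda(N-\mathbb EN)}\le e^{n\lambda^2/8}$ over a centred Gaussian $\lambda$ of variance $2/n$.

**(e)** (Gibbs) On a finite set, $\log\mathbb E_Qe^f=\sup_{Q'}\{\mathbb E_{Q'}f-{\rm KL}(Q'\|Q)\}$.

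## References

[1] T. Austin. Measure concentration and the weak Pinsker property. *Publ. Math. IHÉS*, 128:1–119, 2018.

[2] Y. Baraud. From robust tests to Bayes-like posterior distributions. arXiv:2107.12011.

[3] Y. Baraud and L. Birgé. Robust Bayes-like estimation: Rho-Bayes estimation. *Ann. Statist.*, 48:3699–3720, 2020.

[4] A. Barron, M. J. Schervish, and L. Wasserman. The consistency of posterior distributions in nonparametric problems. *Ann. Statist.*, 27:536–561, 1999.

[5] A. Blum and A. Kalai. Universal portfolios with and without transaction costs. *Machine Learning*, 35:193–205, 1999.

[6] T. M. Cover. Universal portfolios. *Math. Finance*, 1:1–29, 1991.

[7] P. Diaconis and D. Freedman. On the consistency of Bayes estimates. *Ann. Statist.*, 14:1–67, 1986.

[8] R. Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. *Geom. Funct. Anal.*, 28:1548–1596, 2018.

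[9] D. A. Freedman. On the asymptotic behavior of Bayes' estimates in the discrete case. *Ann. Math. Statist.*, 34:1386–1403, 1963.

[10] D. A. Freedman. On the asymptotic behavior of Bayes estimates in the discrete case II. *Ann. Math. Statist.*, 36:454–456, 1965.

[11] S. Ghosal, J. K. Ghosh, and A. W. van der Vaart. Convergence rates of posterior distributions. *Ann. Statist.*, 28:500–531, 2000.

[12] J. K. Ghosh, N. L. Hjort, C. Messan, and R. V. Ramamoorthi. Bayesian bivariate survival estimation. arXiv:2604.11819.

[13] B. J. K. Kleijn. On the frequentist validity of Bayesian limits. arXiv:1611.08444.

[14] A. N. Kolmogorov and V. M. Tikhomirov. ε-entropy and ε-capacity of sets in function spaces. *Uspekhi Mat. Nauk*, 14(2):3–86, 1959.

[15] J. Latz. Bayesian inverse problems are usually well-posed. *SIAM Rev.*, 65:831–865, 2023.

[16] A. R. Linero. A simple example of Bayesian nonparametric inconsistency. arXiv:2607.28958.

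[17] J. W. Miller and D. B. Dunson. Robust Bayesian inference via coarsening. *J. Amer. Statist. Assoc.*, 114:1113–1125, 2019.

[18] H. Owhadi and C. Scovel. Qualitative robustness in Bayesian inference. *ESAIM Probab. Stat.*, 21:251–274, 2017.

[19] H. Owhadi, C. Scovel, and T. Sullivan. Brittleness of Bayesian inference under finite information in a continuous world. *Electron. J. Stat.*, 9:1–79, 2015.

[20] Y. Ritov, P. J. Bickel, A. C. Gamst, and B. J. K. Kleijn. The Bayesian analysis of complex, high-dimensional models: can it be CODA? *Statist. Sci.*, 29:619–639, 2014.

[21] J. M. Robins and Y. Ritov. Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Stat. Med.*, 16:285–319, 1997.

[22] D. Ryabko. Things Bayes can't do. arXiv:1610.08239.

[23] L. Schwartz. On Bayes procedures. *Z. Wahrsch. Verw. Gebiete*, 4:10–26, 1965.

[24] B. Sprungk. On the local Lipschitz stability of Bayesian inverse problems. arXiv:1906.07120.

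[25] A. M. Stuart. Inverse problems: a Bayesian perspective. *Acta Numer.*, 19:451–559, 2010.

[26] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
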